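\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Mainthm}[prop]{Main Theorem}
\newtheorem{Fthm}[prop]{Freedman's Theorem}
\newtheorem{Qthm}[prop]{Quinn's Theorem}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\def\ep{\varepsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Levi{{\mathcal L}}
\def\Int{\operatorname{int}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}

\title{Stein thickenings from a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We simplify the proof of Gompf's theorem that a tame 2-complex in a complex
surface has a Stein thickening after a small topological isotopy.
Elementary constructions replace Eliashberg's handle theorem, the cancellation
of complex points and the topological $s$-cobordism theorem.
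\end{abstract}
\maketitle

\section{Introduction}

A Stein open subset of a complex surface can be built from handles of index
at most~2. Gompf \cite{G2} discovered that, up to topological isotopy, this is
the only restriction. Some deep 4-manifold topology has to enter the proof,
since the theorem produces exotic smoothings of $S^2\times\R^2$. The known
proofs also rely on the main machinery for constructing Stein manifolds.
Here we show that this machinery can be omitted, along with part of the
topology. Beyond textbook material, we use only Grauert's solution of the Levi
problem, Quinn's theorem on smoothing handles, and Freedman's theorem on Casson
handles. The main new ingredient is a closed formula for a pseudoconvex handle.

\section{Stein thickenings and how to get them}

Let $H$ be a locally finite 4-dimensional handlebody with all indices $\le2$,
each handle being attached to handles of lower index. Prolonging the cores
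radially through the lower handles gives a $CW$-complex, the {\em core complex}
of $H$. Let $K$ be a 2-complex topologically embedded in a complex surface $X$.
Following \cite{G2}, an open neighborhood $V$ of $K$ is a {\em thickening} if
some homeomorphism $V\approx\Int H$ takes $K$ cell by cell onto the core complex
of such an $H$. We call $K$ {\em tame} if it has a thickening. Fix a metric
on~$X$.

\begin{Mainthm}\label{Main}
{\rm \cite[Theorem~2.4]{G2}.}
Suppose that $K$ is a tame, possibly infinite, 2-complex in a complex surface
$X$. Let $\ep$ be a positive constant, or a positive continuous function
near $K$. Then some $\ep$-small topological ambient isotopy carries $K$ to a
complex $K'$ having a thickening $U$ that lies within $\ep$ of $K'$ and is a
Stein open subset of $X$.
\end{Mainthm}

We keep the outline of Gompf's proof, which goes back to \cite{G1}. One makes
the handles pseudoconvex one at a time, allowing the core of a 2-handle to
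acquire double points. Each double point calls for a further 2-handle, and
in the limit each original 2-handle has become a Casson handle. In addition to
the theorems of Grauert, Quinn and Freedman, \cite{G2} needs three substantial
results to carry this out. We remove all three.

\begin{enumerate}
\item The cores are made totally real by computing two relative characteristic
numbers, adjusting them to zero, and applying the cancellation theorem of
Eliashberg and Harlamov \cite{EH}. We instead modify each complex point
separately, with nothing to count or cancel (Section~3).
\item The cores are made real-analytic and then thickened by Eliashberg's
handle theorem \cite{E}, whose proof must be adapted to immersed disks. We write
down a defining function for the thickened smooth disk (Section~4).
\item The cores of the Casson handles are unknotted by the topological
$s$-cobordism theorem for $\pi_1\cong\mathbb Z$. We need only Brown's
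Schoenflies theorem (Section~5).
\end{enumerate}

\noindent
The later treatments by Forstneri\v c and Slapar \cite{FS} (for smooth
handlebodies) and by Gompf \cite{G3}, \cite{G4} still depend on Eliashberg's
handle theorem and on an $h$-principle for totally real disks. The proofs of the
handle theorem in \cite{E}, \cite{FK}, \cite{CE} construct a rotationally
symmetric model by piecing together solutions of differential inequalities; the
model then has to be transplanted into~$X$.

\section{Complex points}

By a {\em domain} we mean a compact, smooth, codimension-0 submanifold
$W\subset X$ with strictly pseudoconvex boundary. It may be empty or
disconnected. Choose a defining function $\varphi$, negative inside $W$ and
strictly plurisubharmonic near $\partial W$, and put
$\lambda=-d\varphi\circ J$. Near $\partial W$, the form $d\lambda$ is positive on
complex lines. Hence a surface on which $\lambda$ vanishes is {\em totally real}:
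it has no {\em complex points}, where the tangent plane is a complex line.

A {\em cell attached to $W$} is a smoothly embedded arc, or a smoothly immersed
disk with only transverse interior double points, that lies in $X-\Int W$ and
meets $\partial W$ transversely, exactly in its boundary. Double points can be
created using the {\em Whitney sphere}
$$S=\{(1+it)x : x\in\R^2,\ t\in\R,\ |x|^2+t^2=1\}\subset\C^2.$$
This is the standard immersed sphere with one double point. It is Lagrangian,
hence totally real, and its tangent planes at the double point are
$(1\pm i)\R^2$. To {\em add a kink} to a disk is to take its connected sum with a
small copy of $S$ or of its mirror image.

\begin{de}
A cell $D$ attached to $W$ is {\em admissible} if

(a) near $\partial D$, it lies in a surface $A$ that crosses $\partial W$
transversely and satisfies $\lambda|_{TA}=0$, and

(b) it is embedded and totally real except at finitely many interior
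{\em special points}, where in suitable holomorphic coordinates it is given by
$w^k=\bar z^2$ with $k=1$ or $2$.
\end{de}

\noindent
For $k=1$ the special point is a hyperbolic complex point, and for $k=2$ it is a
double point. These are the models used by Forstneri\v c \cite{Fo} for closed
surfaces. He too takes connected sums with totally real surfaces, but then
appeals to the cancellation theorem. We avoid this by placing each connected sum
directly at an unwanted complex point.

\begin{lem}\label{admissible}
A cell $D$ attached to $W$ can be made admissible by a smooth isotopy of
$X-\Int W$ and, if it is a disk, the addition of kinks. Both can be done in any
given neighborhood of $D$.
\end{lem}

\begin{proof}
If $D$ is a disk, a $C^0$-small isotopy makes $\partial D$ Legendrian for the
contact form $\lambda$ on $\partial W$ \cite[Theorem~3.3.1]{Ge}. If $D$ is an arc,
take short Legendrian arcs through its endpoints. The vector field $Z$ with
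$\iota_Zd\lambda=\lambda$ is a gradient of $\varphi$, so it is transverse to
$\partial W$. Since $\lambda(Z)=0$ and $L_Z\lambda=\lambda$, its flow sweeps these
Legendrian curves out to a surface $A$ on which $\lambda$ vanishes. Isotope a
collar of $\partial D$ into $A$. This gives (a), and finishes the case of an arc.

Next isotope each double point to the model $w=\pm\bar z$, and put the rest of
$D$ in general position. There are then finitely many complex points. Near each,
$D$ is a graph
$$w=f(z)=a|z|^2+b\bar z^2+O(|z|^3),\qquad |a|\ne2|b|,$$
and the complex points of such a graph are the zeros of $f_{\bar z}$. Write
$f=f_0+f_1$, where $f_0=a|z|^2$ if $|a|>2|b|$ and $f_0=b\bar z^2$ otherwise. Let
$\theta$ be a slowly varying function of $\log|z|$, rising from $0$ near the origin
to $1$ outside a small disk. Then $|z|\,|d\theta|$ is uniformly small, so for small
$z\ne0$,
$$|(f_0+\theta f_1)_{\bar z}|\ \ge\ \bigl||a|-2|b|\bigr|\,|z|
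-O(|z|^2)(1+|d\theta|)\ >\ 0.$$
Replacing $f$ by $f_0+\theta f_1$ and rescaling $w$, we obtain either
$w=\bar z^2$, which is special, or $w=|z|^2$.

In the second case, $D$ is locally a paraboloid in the hyperplane
$E=\C\times\R$. The complex points of a surface in $E$ are the critical points of
the height $w$, and nondegenerate saddles have $|a|<2|b|$. The Whitney sphere
touches the hyperplane $\re z_1=1$ at a single point, and any two real hyperplanes
are complex affinely equivalent. After a $C^1$-small flattening at this point and
at the double point, we therefore have a totally real copy of $S$ with a special
double point, meeting $E$ only in a flat, nonhorizontal disk. Push up a bump in
this disk, within $E$, so that the height on it acquires exactly two critical
points, a saddle and an absolute maximum. Shrink and translate the sphere so that
this maximum lies just below the vertex of the paraboloid. Now delete small disks
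around the maximum and the vertex, and join the resulting circles by a tube in
$E$ with no horizontal tangent planes. We have added a kink to $D$ and replaced
the vertex by a saddle, which the previous paragraph makes special.
\end{proof}

\section{Pseudoconvex handles}

We say that a domain $W'\supset W$ {\em enlarges} $W$ if $W$ has a defining
function, positive outside $W$, that is strictly plurisubharmonic on a
neighborhood of $W'-\Int W$. The two boundaries are allowed to overlap. The
purpose of this condition is the following standard fact.

\begin{lem}\label{union}
If $W_0=\emptyset$ and each $W_{n+1}$ enlarges $W_n$, then $U=\bigcup\Int W_n$ is
Stein.
\end{lem}

\begin{proof}
Let $\varphi_n$ be the given defining function of $W_n$, and exhaust $U$ by
compact sets $P_n\subset\Int W_n$. We define strictly plurisubharmonic functions
$\psi_n$ on $W_{n+1}$, beginning with $\psi_0=\varphi_0$. Choose
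$a_n>\max(n,\max\psi_{n-1})$, a collar of $\partial W_n$ in $W_n$ missing $P_n$,
and then a large constant $M_n$. Let $\psi_n$ be $a_n+M_n\varphi_n$ outside $W_n$,
the regularized maximum of this function and $\psi_{n-1}$ on the collar, and
$\psi_{n-1}$ on the rest of $W_n$. The sequence is nondecreasing and stabilizes on
compact subsets of $U$. Its limit $\psi$ is strictly plurisubharmonic, and
$\{\psi\le n\}$ lies in the compact subset $\{\psi_n\le n\}$ of $\Int W_n$. By
Grauert's theorem \cite{Gr}, a complex manifold with a strictly plurisubharmonic
exhaustion function is Stein.
\end{proof}

Our regular neighborhoods of cells will flare out at the base to meet
$\partial W$ tangentially. They differ from the usual ones by a topological
isotopy of $X-\Int W$, and we do not distinguish the two.

\begin{prop}\label{handle}
Every neighborhood of an admissible cell $D$ in $X-\Int W$ contains a regular
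neighborhood $T$ of $D$ such that $W\cup T$ is a domain enlarging $W$.
\end{prop}

Here is the idea. If $\rho\ge0$ is plurisubharmonic with zero set $D$, then
$W\cup D$ is the set where
$2\min(\varphi,\rho)=\varphi+\rho-|\varphi-\rho|$ is nonpositive. The last term
destroys plurisubharmonicity. Suppose, however, that $\varphi-\rho=\re F$ with $F$
holomorphic. Then $|\varphi-\rho|=\re\sqrt{F^2}$, and we can round the corner by
passing to the hypersurface
$$\varphi+\rho=\re\sqrt{F^2+4\delta},\qquad \delta>0.$$
Its left side is strictly plurisubharmonic and its right side is pluriharmonic.
Condition (a) provides an $F$ that is close enough to holomorphic.

\begin{proof}
Put $C=\partial D$, and prolong $D$ slightly into $W$ within $A$. Call a
nonnegative function {\em quadratic along} a submanifold if it vanishes there and
has positive definite Hessian in the normal directions. If the submanifold is
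totally real, such a function is strictly plurisubharmonic near it.

A smooth function on the totally real surface $A$ has a smooth extension whose
$\bar\partial$ vanishes to infinite order along $A$ (solve for the normal Taylor
coefficients recursively; cf.\ \cite{HW}). Let $F_0$ be such an extension of
$\varphi|_A$. For $v\in TA$, both $d\varphi(Jv)=-\lambda(v)$ and
$\re dF_0(Jv)=\re(i\,d\varphi(v))$ vanish. So $\varphi-\re F_0$ vanishes on $A$
together with its differential. Its Levi form along $A$ is that of $\varphi$.
Since its Hessian annihilates $TA$, the Hessian must be positive definite on
$JTA$. Thus $\varphi-\re F_0$ is quadratic along $A$.

If $D$ is a disk, let $F=F_0$. If $D$ is an arc, let $F=F_0-\mu s^2$, where $s$ is
a similar extension of a real coordinate on $A$ cutting out $D$, and $\mu>0$ is
small. Define real functions $\rho$ and $b$ near $C$ by
$$F=\varphi-\rho+ib.$$
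In both cases $\rho$ is quadratic along $D$. (For an arc, note that
$\re s^2=(\re s)^2-(\im s)^2$ and that $\im s$ vanishes on $A$.) In particular,
\begin{equation}\label{flat}
|\bar\partial F|+|\partial\bar\partial F|=O(\rho^4).
\end{equation}
The function $b$ vanishes on $D$. Also $db\ne0$ on $C$, since there $dF$ is complex
linear with real part $d\varphi$.

Near each special point, put $\rho=|w^k-\bar z^2|^2$, as in \cite{Fo}, and
$\varphi=e^\sigma$ with $\sigma=|z|^2+|w|^2$. Using a partition of unity, extend
$\varphi$ and $\rho$ over a neighborhood of $\partial W\cup D$, so that
$\varphi>0$ outside $W$, $\rho>0$ off $D$, and $\rho$ is quadratic along $D$ away
from the special points. Let $\chi\ge0$ be a cutoff function, supported close to
$C$ and equal to $1$ near it. On a compact neighborhood of $\partial W\cup D$ in
$X-\Int W$, define
$$\Psi_\tau=\varphi\rho\,(1+\tau\chi t^2),\qquad t=\frac b{\varphi+\rho},
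\qquad 0\le\tau\le1,$$
and write $\Psi=\Psi_1$. These functions are smooth off $C$. Since
$\varphi\rho t^2\le b^2/4$, they extend continuously by zero over $C$. Their zero
set is $\partial W\cup D$.

We claim that {\em near each $p\in\partial W\cup D$, the positive level sets of
every $\Psi_\tau$ are regular, and those of $\Psi$ are strictly pseudoconvex.}
This is clear for $p\in\partial W-C$, where $\Psi_\tau$ is a defining function of
$W$, and for nonspecial $p\in D-C$, where $\Psi_\tau$ is quadratic along $D$.

Near a special point, $\Psi_\tau=e^\sigma u^2$ with $u=|w^k-\bar z^2|$. Off $D$,
this has positive derivative along the dilations $(z,w)\mapsto(r^kz,r^2w)$. The
function $u$ is plurisubharmonic, being the modulus of a pluriharmonic function.
Writing $\Levi$ for the Levi form, we have
$$e^{-\sigma}\Levi(e^\sigma u^2)=2u\,\Levi u+2|\partial u+u\,\partial\sigma|^2
+u^2\bigl(\Levi\sigma-|\partial\sigma|^2\bigr),$$
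which is positive definite where $u>0$ and $\sigma<1$.

Finally let $p\in C$. Choose real coordinates centered at $p$, two of which are
$\varphi$ and $b$, in which $D$ is a coordinate subspace. Their radial vector
field $\xi$ satisfies $\xi\varphi=\varphi$, $\xi b=b$ and $\xi\rho=(2+o(1))\rho$
as we approach $p$. Where $\varphi,\rho>0$, it follows that
$\xi(t^2)\ge-(2+o(1))t^2$, and hence
$$\xi\log\Psi_\tau\ \ge\ 1+2-2-o(1)\ >\ 0.$$
This proves regularity. For pseudoconvexity, substitute
$F=\varphi-\rho+it(\varphi+\rho)$ to check the identity
\begin{equation}\label{square}
F^2+4\Psi=\bigl(\varphi+\rho+it(\varphi-\rho)\bigr)^2.
\end{equation}
Thus $\varphi+\rho=\re\sqrt{F^2+4\Psi}$, where we take the root with positive
real part. Let $q$ be a point near $p$ with $\Psi(q)=\delta>0$, and near $q$ put
$$R=\sqrt{F^2+4\delta},\qquad r=\varphi+\rho-\re R.$$
Then $r$ vanishes on $\{\Psi=\delta\}$, and there $dr=\re(2/R)\,d\Psi$ is a
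positive multiple of $d\Psi$. So $r$ is a local defining function for
$\{\Psi\le\delta\}$. At $q$ we have $|R|\ge\rho$, so \eqref{flat} gives
$$\partial\bar\partial R=\frac FR\,\partial\bar\partial F
+\frac{4\delta}{R^3}\,\partial F\wedge\bar\partial F=O(\rho),$$
uniformly in $q$. Since $\varphi+\rho$ is strictly plurisubharmonic at $p$, the
Levi form of $r$ at $q$ is positive definite for all $q$ close enough to $p$. The
claim is proved.

Now choose a smooth function $\beta:X\to[0,1]$, supported close to $D$ and equal
to $1$ near it, whose restriction to $\partial W$ is positive exactly on the
interior of a closed tubular neighborhood of $C$. Put
$$W'=W\cup\{\Psi\le\delta\beta\},\qquad T=\overline{W'-W}.$$
For small $\delta$, the claim and compactness show that $W'$ is a domain: where
$\beta$ is not locally equal to $1$, the function $\Psi-\delta\beta$ is a
$C^2$-small perturbation of a defining function of $W$. For the same reasons, the
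hypersurfaces $\Psi_\tau=\delta\beta$ are all regular. They give an isotopy from
$W'$ to $W\cup\{\varphi\rho\le\delta\beta\}$, which is $W$ together with a tube
around $D$, plumbed at the double points and flared at the base. So $T$ is a
regular neighborhood of $D$, as close to $D$ as we wish.

It remains to see that $W'$ enlarges $W$. The points of $D$ where $\varphi$ is
not strictly plurisubharmonic form a compact set missing $W$ and the special
points. Choose $\theta\ge0$ equal to $1$ on this set and to $0$ near $W$. Along
$D$, the Levi form of $\varphi+M\theta\rho$ is $\Levi\varphi+M\theta\Levi\rho$,
which is positive definite for large $M$. So this defining function of $W$ is
strictly plurisubharmonic on a neighborhood of $\partial W\cup D$, and that
neighborhood contains $W'-\Int W$ when $\delta$ is small.
\end{proof}

\section{Caps and Casson handles}

We recall Casson's standard model (\cite{C}; see also \cite{GS}). Add $m\ge1$
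kinks to the core of $D^2\times\R^2$, and let $T$ be a regular neighborhood of the
result, a {\em kinky handle}. Each kink comes with a 2-handle $c_i$ attached to
$T$ away from the attaching region of $T$; we call it a {\em cap}. The caps are
disjoint, and a compactly supported isotopy takes $D^2\times D^2$ onto
$T\cup c_1\cup\dots\cup c_m$. Any homeomorphic copy of this decomposition will be
called a {\em kinky decomposition} of a 2-handle. We frame the attaching region of
$T$ as that of this 2-handle.

For a handle or kinky handle $h$, let $h^\circ$ be the union of its interior and
the interior of its attaching region. Start with a kinky handle, attach new kinky
handles in place of its caps with the same framings, and repeat indefinitely. The
union of the sets $T^\circ$ is a {\em Casson handle}. These are the two
topological theorems that we need.

\begin{Fthm}\label{Freedman}
{\rm \cite[Theorem~1.1]{F}.}
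The framed identification of the attaching region of a Casson handle with
$S^1\times\Int D^2$ extends to a homeomorphism of the Casson handle with
$D^2\times\Int D^2$.
\end{Fthm}

\noindent
(Freedman states this as a homeomorphism of pairs. Such a homeomorphism respects
the framings, since they are determined by intersection numbers, so it can be
corrected on the solid torus by reflections and an isotopy.)

\begin{Qthm}\label{Quinn}
{\rm \cite[2.2.2]{Q}, \cite[8.1A]{FQ}.}
Let $k\le2$, and let $f$ be a homeomorphism from $D^k\times\R^{4-k}$ to a smooth
manifold that is a diffeomorphism near the boundary. After a compactly supported
isotopy rel boundary, $f$ is also a diffeomorphism near $D$. Here $D$ is the core
$D^k\times\{0\}$ if $k\le1$, and is obtained from the core by smooth isotopy and
finger moves if $k=2$.
\end{Qthm}

\noindent
(See also \cite[Theorem~2.1]{CK} for this form of the case $k=2$.) A {\em finger
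move} pushes the disk along an arc and through itself, creating two double
points. As Gompf observed in \cite{G2}, the choice of arcs does not matter here.
Indeed, the complement of the core has fundamental group generated by a meridian,
so spinning the ends of the arcs around the core makes any two systems of $n$ arcs
homotopic, and homotopic systems of arcs in a 4-manifold are isotopic. Since two
kinks of opposite sign can be produced by one finger move, {\em the disk $D$ is
isotopic to the core with kinks added.}

A Casson handle inside a 2-handle might a priori have a knotted core. The next
lemma shows that any knotting inside the caps is invisible in the whole handle.
The reason is one familiar from satellite 2-knots of degree zero
(cf.\ \cite{Ki}): a nullhomotopic circle in a 4-manifold lies in a ball.

\begin{lem}\label{unknot}
Let $h=T\cup c_1\cup\dots\cup c_m$ be a kinky decomposition. Let
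$e:h^\circ\to h^\circ$ be a topological embedding that fixes $T\cap h^\circ$
pointwise and maps each $c_i^\circ$ into itself. Then on any compact set
$P\subset h^\circ$, the map $e$ agrees with a homeomorphism $\hat e$ of $h$ that
is isotopic to the identity rel $\partial h$.
\end{lem}

\begin{proof}
Work in the smooth model $h=D^2\times D^2$, and enlarge $P$ to $D^2\times rD^2$
with $r<1$. Identify each cap with $D^2\times D^2$, with second coordinate $y$.
Choose $s<s'<1$ so that in each cap, $P$ lies in $\{|y|<s\}$ and $e$ maps
$\{|y|\le s\}$ into $\{|y|<s'\}$. Put
$$N_i=\{s\le|y|\le s'\}\subset c_i.$$
These are disjoint copies of $S^1\times D^3$ in $\Int h-P$. There is an embedding
$$e':h-\textstyle\bigcup\Int N_i\to h,$$
equal to $e$ on the part $\{|y|\le s\}$ of each cap and to the identity elsewhere.
It agrees with $e$ on $P$ and fixes $\partial h$.

The core circle of $N_i$ is homotopic in $h-P$ to the belt circle of $c_i$, which
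lies in the solid torus $D^2\times S^1\subset\partial h$. The belt circle bounds
the cocore of $c_i$, while the attaching circle of $h$ bounds a disjoint immersed
disk in $T$. So the two have linking number zero, and the belt circle is
nullhomotopic in $D^2\times S^1$. Thus each $N_i$ is nullhomotopic in the
connected 4-manifold $\Int h-P$. Homotopy implies isotopy for circles in a
4-manifold, so all the $N_i$ lie in the interior of one smooth ball
$B\subset\Int h-P$.

The sphere $e'(\partial B)$ is bicollared. By Brown's Schoenflies theorem
\cite{B}, it bounds a topological ball $B'\subset\Int h$. By invariance of
domain, $e'$ maps $h-\Int B$ onto $h-\Int B'$. Extend this map over $B$ by coning
to obtain $\hat e$. Since $h$ is a ball, the Alexander trick supplies the isotopy.
\end{proof}

\section{Proof of Main Theorem~\ref{Main}}

The previous three sections combine to deal with one topological handle.

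\begin{lem}\label{step}
Let $W$ be a domain and $f:D^k\times\R^{4-k}\to X-\Int W$ an open topological
embedding, with $k\le2$. A compactly supported isotopy of the image of $f$ takes
$f(D^k\times D^{4-k})$ to a handle $h$ with the following property. If $k\le1$,
then $W\cup h$ is a domain enlarging $W$. If $k=2$, then $h$ has a kinky
decomposition $T\cup c_1\cup\dots\cup c_m$ for which $W\cup T$ is a domain
enlarging $W$.
\end{lem}

\begin{proof}
By uniqueness of smoothings in dimension~3 and uniqueness of collars, a compactly
supported isotopy makes $f$ a diffeomorphism near $\partial D^k\times2D^{4-k}$.
Restrict to $D^k\times\Int 2D^{4-k}$ and apply Quinn's Theorem. If $k=0$, let $h$
be a small round ball about $f(0)$ in holomorphic coordinates. Otherwise $f(D)$ is
a cell attached to $W$. If it is an embedded disk, add a kink. Now apply
Lemma~\ref{admissible} and Proposition~\ref{handle}, working inside the
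neighborhood of $f(D)$ where $f^{-1}$ is a diffeomorphism. We obtain an
enlargement $W\cup T$ such that, up to isotopy, $f^{-1}(T)$ is a regular
neighborhood of the core ($k=1$), or of the core with kinks added ($k=2$). Take
$h=T$ in the first case, and add the images of the standard caps in the second.
\end{proof}

\noindent
By tapering it across an inner collar of $\partial W$, we can extend the isotopy
to an ambient isotopy of $X$ that preserves $W$ and has only slightly larger
support.

Now let $V$ be a thickening of $K$. We first arrange that all later isotopies
will be small. After shrinking $V$ and decreasing $\ep$, we may regard $\ep$ as a
positive continuous function on $V$ that is less than the distance to $X-V$.
Contract the 0-handles, then the 1-handles, then the 2-handles radially toward
their cores, each time prolonging the handles of higher index along $K$. This
gives a handlebody $H$, closed in $V$, that has core complex $K$ and arbitrarily
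small normal disks. Cut each handle $D^k\times D^{4-k}$ of $H$ into small handles
of indices $l\le k$, using a fine handle decomposition of $D^k$ rel boundary. The
new handles all meet $K$. They are attached in six batches, indexed by the pairs
$(k,l)$ in lexicographic order. The handles in one batch are disjoint, and the
2-handles form the last batch. Number the handles $h_1,h_2,\dots$ so that each
follows the finitely many handles of earlier batches that it meets. Give them
small neighborhoods $O_j$, locally finite in $V$, that intersect only when the
handles do.

Suppose that each $g_j$ is the end of an isotopy supported in $O_j$, and put
$G_j=g_1\circ\dots\circ g_j$. Maps with disjoint supports commute, so
$G=\lim G_j$ is the end of a composite of six isotopies, one for each batch. We
take the sets $O_j$ small enough that every such composite is $\ep$-small and
leaves $G(H)$ within $\ep$ of $G(K)$. It then extends by the identity over $X-V$.

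We construct the maps $g_j$ and a growing domain $W$ in rounds $j=1,2,\dots$,
starting from $W=\emptyset$. Before round $j$, the domain $W$ will lie in
$G_{j-1}(h_1\cup\dots\cup h_{j-1})$ and differ from it only inside the 2-handles.
These 2-handles miss $G_{j-1}(O_j)$, so $G_{j-1}(h_j)$ is a handle attached to
$W$. Round $j$ has two steps, the first being omitted if we have run out of
handles.

\begin{enumerate}
\item Apply Lemma~\ref{step} to $G_{j-1}(h_j)$ and enlarge $W$ accordingly, using
an ambient isotopy supported in $G_{j-1}(O_j)$. Conjugating this isotopy by
$G_{j-1}$ defines $g_j$, and the new handle is $G_j(h_j)$.
\item For each of the finitely many caps $c$ that are now present and untreated,
apply Lemma~\ref{step} with $f$ parametrizing $c^\circ$. We obtain a thinner copy
$c'\subset c^\circ$ of $c$ with a kinky decomposition. Add its kinky handle to
$W$, and leave its caps for the next round.
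\end{enumerate}

\noindent
Each $c'$ differs from $c$ by an ambient isotopy supported near $c$ that
preserves the domain to which $c$ was attached. For the caps of $G_j(h_j)$ itself,
which we call {\em first caps}, we absorb this isotopy into $g_j$, so that
$c'=c$. For later caps we move nothing.

Let $U$ be the union of the interiors of all the domains constructed. It is Stein
by Lemma~\ref{union}. Every cap is eventually treated, so $U$ is obtained from
$\Int G(H)$ by replacing $c^\circ$, for each first cap $c$, by a Casson handle
inside $c^\circ$ with the same framed attaching region. Freedman's Theorem
therefore gives a homeomorphism
$$e:\Int G(H)\to U$$
that maps each such $c^\circ$ into itself and is the identity outside their
interiors. Hence $U$ is a thickening of $K'=e(G(K))$.

Finally, apply Lemma~\ref{unknot} to each 2-handle $h=G(h_j)$, with
$P=G(K)\cap h$. We obtain an ambient isotopy, supported in these handles, whose
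end agrees with $e$ on $G(K)$. Absorbing it into the last batch of maps $g_j$, we
obtain an $\ep$-small ambient isotopy from $K$ to $K'$. The set $G(H)$ is
unchanged, so $U\subset G(H)$ lies within $\ep$ of $K'$. This proves
Theorem~\ref{Main}.\qed

\section{Loose ends}

The proof also gives the accompanying statements in \cite{G2} about isotopy of
thickenings. Since $P$ is arbitrary in Lemma~\ref{unknot}, the thickenings $U$ and
$V$ become ambiently isotopic once both are shrunk away from their boundaries.
Without shrinking, they are isotopic through open embeddings. To see this, take
$P=D^2\times\frac12D^2$ in each 2-handle. Then $\hat e^{-1}\circ e$ fixes $P$ and
the attaching region, so conjugating it by larger and larger dilations of the
factor $\Int D^2\approx\R^2$ deforms it to the identity. Thus every open subset of
$X$ homeomorphic to the interior of a handlebody with indices $\le2$ is
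topologically isotopic to a Stein open subset.

The price of ignoring characteristic numbers is that we may use more kinks than
necessary. This is harmless for Theorem~\ref{Main}, but the sharp minimal genera
in the examples of \cite{G2} require the count made there. We have also not
addressed the refinement in \cite{G4}, where the Stein thickening is bounded by a
topological 3-manifold.

\end{document}
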